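# A short proof that membership in the variety of the Brandt monoid is NP-hard

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jackson proved that every pseudovariety between $\mathsf V(B_2^1)$ and $\mathsf L\mathbf{DS}\vee\mathsf V(B_2^1)$ has an NP-hard membership problem, where $B_2^1$ is the six-element Brandt monoid. His proof passes through several robust satisfiability problems. We prove the full theorem by one direct reduction from ordinary graph 3-colourability. The same reduction shows that membership in the inverse semigroup variety of $B_2^1$ is NP-complete, answering a question of Jackson. An independent appendix gives a short proof of his theorem on 2-robust positive 1-in-3SAT.

## 1. Introduction

Write $B=B_2^1$, and let $\mathsf V(B)$ be the class of homomorphic images of subsemigroups of finite powers of $B$. The pseudovariety $\mathbf{DS}$ consists of the finite semigroups whose regular $\mathscr D$-classes are subsemigroups. A finite semigroup $A$ lies in $\mathsf L\mathbf{DS}$ if $eAe\in\mathbf{DS}$ for every idempotent $e\in A$. In membership problems, the input is given by its operation tables.

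**Theorem 1** (Jackson [4, Theorem 7.3]). *Let $\mathcal K$ be any class of finite semigroups with*
$$\mathsf V(B)\subseteq\mathcal K\subseteq\mathsf L\mathbf{DS}\vee\mathsf V(B).$$
*Then membership in $\mathcal K$ is NP-hard under logspace many-one reductions.*

### Previous work

Jackson and McKenzie [6] gave the first finite semigroups with NP-hard variety membership, the smallest having 55 elements. The case of $B$ was asked about by Almeida [1, p. 441, Problem 4] and by Kharlampovich and Sapir [10, Problem 3.11].

Jackson's solution builds on Gottlob [2] and composes five reductions:

> positive NAE3SAT → robust NAE21SAT → 3-robust NAE3SAT → 2-robust 3-colourability with every edge in a triangle → 2-robust positive 1-in-3SAT → membership.

The second and third reductions need long case analyses. The last analyses a semigroup given by generators and relations.

I know of no other proof of Theorem 1. Jackson and Zhang [8] rework the last reduction but keep its robustness hypothesis. Ham and Jackson [3] prove general hardness results for a weaker notion of robustness, which does not supersede the one needed in [4], as is noted there. The semiring analogue of Jackson, Ren and Zhao [7] uses the robust instances of [4]. Jackson's 2026 DP-hardness result [5] uses the reduction of [4] as an ingredient.

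### What is new

We prove the following directly.

**Theorem 2.** *From a finite simple graph $G$ one can compute in logarithmic space a monoid $S$ such that:*

1. *if $G$ is 3-colourable, then $S\in\mathsf V(B)$;*
2. *if $G$ is not 3-colourable, then $S\notin\mathsf L\mathbf{DS}\vee\mathsf V(B)$.*

Theorem 1 follows because 3-colourability is NP-complete under logspace reductions [12, Chapter 9]. The complete proof is in Sections 2–4. It needs no robust satisfiability, intermediate problems or semigroup presentations. From structure theory it uses only two textbook facts about a finite monoid $M$ (see [1]):

- $\mathscr D=\mathscr J$;
- *stability*: if $k\in gM$ and $k\mathrel{\mathscr J}g$, then $g\in kM$.

The simplification has one source. In [4], the coordinates of a power of $B$ are indexed by full solutions of a hard instance. Every distinction between elements must therefore be witnessed by a full solution, which is why robustness is needed. Our coordinates come from *partial* colourings. Colourings of a single vertex always exist, and they do all the work except for one idempotent. That idempotent needs only one full colouring and its two cyclic shifts.

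Section 5 applies the same construction to other signatures and answers [4, Problem 8.4].

### Ideas used from elsewhere

Reducing colourability to semigroup variety membership goes back to [6]. Encoding a colouring by vertex–colour pairs, and indexing a direct power by homomorphisms, are standard devices that also appear in [4]. Lemma 3(a) below is in the spirit of Kaďourek's separation criterion [9]. Seif [13] and Klíma [11] encoded hard problems in identities of $B$. Lemma 5 is a standard fact about $\mathbf{DS}$, proved here for completeness.

## 2. The construction

Partial maps act on the right and are identified with sets of ordered pairs. We realise $B$ as the monoid of all partial injections of $\{0,1\}$ other than the transposition. Two facts are immediate.

- **(B1)** A relation on $\{0,1\}$ belongs to $B$ if and only if $j-i$ is the same for all its pairs $(i,j)$.
- **(B2)** For $b\in B$, the square $b^2$ is the identity map on the set of fixed points of $b$.

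### Faces

Let $G=(V,E)$, where we may assume $|V|\ge2$. Put $X=V\times\mathbb Z_3$ and $T_v=\{v\}\times\mathbb Z_3$. A *face* is either a subset of some $T_v$ or a pair $\{(u,i),(v,i)\}$ with $uv\in E$. Subsets of faces are faces. Let
$$Q=\{\text{all faces}\},\qquad D=\{T_v:v\in V\}\subseteq Q.$$

Call $Y\subseteq X$ *independent* if it meets every face in at most one point. Thus the independent sets are the proper partial 3-colourings of $G$. The proper 3-colourings are the independent sets that meet every $T_v$.

### The monoid

The notation $F+x$ means $F\cup\{x\}$ and is used only when $x\notin F$. Let $S$ consist of the following partial injections of $Q$:

1. the identity map $1$ of $Q$ and the identity map $d$ of $D$;
2. the empty map $0$ and all one-point maps $[F,H]=\{(F,H)\}$;
3. all two-point maps $[F,H]_x=\{(F,H),\,(F+x,H+x)\}$, where $F+x$ and $H+x$ are faces.

The set $S$ is closed under composition. A product of two maps of type 1 has type 1. Any other product of two maps has at most two points in its domain, and if it has fewer than two it is of type 2. If it has exactly two, then it equals one of its factors or has the form $[F,H]_x[H,K]_x=[F,K]_x$, because the set $\{H,H+x\}$ determines $H$ and $x$.

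Faces have at most three points, so each element of $S$ is named by a bounded number of vertices and colours. The elements can therefore be listed, and the multiplication table written, in logarithmic space.

### Cuts

For $f:Q\to\{0,1\}$ and $s\in S$, put
$$s^f=\{(f(F),f(H)):(F,H)\in s\}.$$
Call $f$ a *cut* if $s^f\in B$ for every $s\in S$. By (B1), only maps of type 3 impose a condition, and $f$ is a cut if and only if
$$f(F+x)-f(F)\quad\text{depends only on }x.\tag{1}$$
In particular, every independent set $Y$ gives a cut $f_Y(F)=|F\cap Y|$.

**Lemma 3.**

*(a) Suppose $G$ is 3-colourable. For every $s\in S$ and every face $F\notin\operatorname{dom}s$, some cut $f$ satisfies $f(F)\notin f(\operatorname{dom}s)$.*

*(b) Suppose $G$ is not 3-colourable. Then every cut $f$ satisfies $f(\varnothing)=f(T_v)$ for some $v$.*

*Proof.* (a) For $s=1$ there is nothing to prove, and for $s=0$ any cut works.

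If $\operatorname{dom}s=\{H\}$, choose $y$ in the symmetric difference of $F$ and $H$. If $\operatorname{dom}s=\{H,H+x\}$, choose such a $y$ with $y\ne x$; this is possible because $F\notin\{H,H+x\}$. In both cases $f_{\{y\}}$ works.

If $s=d$, then $|F|\le2$. A 3-colouring and its two cyclic shifts are three disjoint subsets of $X$, so one of them, say $Y$, misses $F$. Then $f_Y(F)=0$, while $f_Y(T_v)=1$ for all $v$.

(b) Replacing $f$ by $1-f$ if necessary, assume $f(\varnothing)=0$. Let $Y=\{x:f(\{x\})=1\}$. By (1), $f(F+x)=f(F)+f(\{x\})$, so $f(F)=|F\cap Y|$ for every face $F$. Hence $Y$ is independent. Since $Y$ is not a 3-colouring, it misses some $T_v$, and then $f(T_v)=0$. ∎

## 3. Colourable graphs

*Proof of Theorem 2(1).* Let $C$ be the set of all cuts. The cuts $f_{\{y\}}$ distinguish faces, so we may identify each face $F$ with the point $(f(F))_{f\in C}$ of the cube $\{0,1\}^C$.

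The monoid $B^C$ acts on this cube coordinatewise by partial injections. The image of a point is defined exactly when it is defined in every coordinate. Write $t|_Q$ for the action of $t$ with its domain restricted to $Q$, and let
$$R=\{t\in B^C:t|_Q\in S\}.$$
If $t,t'\in R$, then $Qt\subseteq Q$, so $(tt')|_Q=t|_Q\,t'|_Q$. Thus $R$ is a submonoid of $B^C$, and restriction is a homomorphism $R\to S$.

This homomorphism is onto. Given $s\in S$, put $\hat s=(s^f)_{f\in C}\in B^C$. If $F\in\operatorname{dom}s$, then $F\hat s=Fs$ by the definition of $s^f$. For any other face $F$, Lemma 3(a) gives a coordinate in which $F\hat s$ is undefined. Hence $\hat s|_Q=s$, and $S\in\mathsf V(B)$. ∎

## 4. Non-colourable graphs

Take variables $p_F,q_F$ for $F\in Q$, and $z_s$ for $s\in S$. Call the following words *loops*:
$$p_Fq_F\quad(F\in Q),\qquad p_Fz_sq_H\quad(s\in S,\ (F,H)\in s).$$
Let $U$ be the product of the squares of all loops, in any order, and let
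$$W=p_\varnothing\, z_d\,q_\varnothing .$$
The word $W$ is not a loop, but each of its variables occurs in $U$.

**Lemma 4.** *If $G$ is not 3-colourable, then $B$ satisfies $U^2\approx U\approx UW$.*

*Proof.* Give the variables values in $B$, and use the same symbols for those values. By (B2), $U$ is the identity map on the set of points fixed by all loops. So $U^2=U$, and it remains to show that $W$ fixes each such point $i$.

Since $p_Fq_F$ fixes $i$, the value $f(F)=ip_F$ is defined for every face $F$, and $f(F)q_F=i$. For $(F,H)\in s$ we have $f(F)z_sq_H=i=f(H)q_H$. As $q_H$ is injective,
$$f(F)z_s=f(H).$$
Thus $s^f\subseteq z_s$ for every $s$, so $f$ is a cut by (B1).

By Lemma 3(b), $f(\varnothing)=f(T_v)$ for some $v$. Since $(T_v,T_v)\in d$, the map $z_d$ fixes this point. Therefore
$$iW=f(\varnothing)z_dq_\varnothing=f(\varnothing)q_\varnothing=i.\qquad∎$$

In $S$, make the substitution
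$$p_F\mapsto[\varnothing,F],\qquad q_F\mapsto[F,\varnothing],\qquad z_s\mapsto s.\tag{2}$$
Every loop, and hence $U$, takes the value $[\varnothing,\varnothing]\neq0$. The word $W$ takes the value $0$, because $\varnothing\notin D$. So $S$ fails $U\approx UW$. This already proves that membership in $\mathsf V(B)$ is NP-hard. To cover the whole interval we use a standard fact.

**Lemma 5.** *Let $M\in\mathbf{DS}$ be a monoid and $g\in M$ an idempotent. Let $m=m_1\cdots m_r$, where $g\in Mm_jM$ for every $j$. Then the idempotent power of $gmg$ is $g$.*

*Proof.* The $\mathscr J$-class $J$ of $g$ is a subsemigroup. Suppose $h\in J$, and write $g=am_jb$. Then $m_jbg\in J$, because $a\cdot m_jbg=g$. Hence $hm_jbg\in J$. Since $hm_j$ lies between $h$ and $hm_jbg$ in the $\mathscr J$-order, $hm_j\in J$.

Starting from $h=g$, induction gives $gm\in J$. So the idempotent power $k$ of $gmg$ lies in $J$, and $k=gk=kg$. By stability $g\in kM$, whence $g=kg=k$. ∎

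*Proof of Theorem 2(2).* Suppose $G$ is not 3-colourable but $S\in\mathsf L\mathbf{DS}\vee\mathsf V(B)$. Then $S$ is a homomorphic image of a subsemigroup of $A\times B^N$ for some $A\in\mathsf L\mathbf{DS}$ and some $N$. So $S$ satisfies every identity that holds in both $A$ and $B$.

Choose $n\ge1$ such that $a^n$ is idempotent for every $a\in A$. Let $y$ be a new variable. Form $u$ and $w$ from $U$ and $W$ by replacing every variable $\xi$ by $y^n\xi y^n$, and consider
$$(u^nwu^n)^n\approx u^n.\tag{3}$$

- *Identity (3) holds in $B$.* By Lemma 4, both sides equal $u$.
- *It holds in $A$.* Under any assignment, $y^n$ becomes an idempotent $e$, and each $y^n\xi y^n$ takes its value in the monoid $eAe\in\mathbf{DS}$. Every variable of $W$ occurs in $U$, so Lemma 5 applies with $g=u^n$ and $m=w$.
- *It fails in $S$.* Under (2) with $y\mapsto1$, the left side is $0$ and the right side is $[\varnothing,\varnothing]$.

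This contradiction completes the proof of Theorems 2 and 1. ∎

## 5. Other signatures

Both $B$ and $S$ are closed under inversion and intersection of partial maps. Intersection is the addition of the usual semiring structure on $B$.

**Theorem 6.** *In every signature $\sigma$ with $\{\cdot\}\subseteq\sigma\subseteq\{\cdot,{}^{-1},\cap,0,1\}$, membership of finite algebras in the variety generated by $B$ is NP-hard. In the inverse semigroup signature $\{\cdot,{}^{-1}\}$ it is NP-complete.*

*Proof.* If $G$ is not 3-colourable, then $S$ fails the identity $U\approx UW$ of $B$.

If $G$ is 3-colourable, replace $R$ in Section 3 by
$$R'=\{t\in R:Qt^{-1}\subseteq Q\}.$$
Consider the partial injections of the cube that move no point into or out of $Q$. They are closed under all five operations, and restriction to $Q$ preserves those operations. The action of $B^C$ on the cube also preserves them. Hence $R'$ is a subalgebra of $B^C$, and restriction is a homomorphism $R'\to S$. It is onto, because $(\hat s)^{-1}=\widehat{s^{-1}}$ shows that $\hat s\in R'$.

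This proves hardness. In the signature $\{\cdot,{}^{-1}\}$, the problem is known to lie in NP by Kaďourek's criterion [9, Theorem 2.3], as observed in [4, Proposition 8.3]. ∎

That upper bound is the only result of [4] used in any proof here. The monoid and semiring cases of Theorem 6 were known [4, 7]. The inverse semigroup case answers [4, Problem 8.4] and, to my knowledge, is new.

## Appendix. Robust positive 1-in-3SAT

Nothing above depends on this appendix. It gives a short proof of the other principal result of [4], from which Jackson derives his three-element algebra with NP-complete variety membership.

An *instance* is a set of variables with a family of 3-element subsets, called *clauses*. A *solution* is a 0/1 assignment with exactly one 1 in each clause. An assignment to at most two variables is *permitted* unless it gives 1 to two variables of one clause. An instance is *robust* ("${\le}2$-robustly satisfiable" in [4]) if every permitted assignment extends to a solution.

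Let $\mathbf 2$ be the two-element template for this problem, and regard an instance as a structure whose relation contains all orderings of its clauses. A satisfiable instance lies in $\mathsf{SP}(\mathbf 2)$, that is, embeds in a power of $\mathbf 2$, exactly when:

- solutions distinguish distinct variables; and
- every triple of variables that is not a clause, with repetitions allowed, has sum different from 1 in some solution.

**Theorem 7** (Jackson [4, Theorem 6.2]). *Every class of satisfiable instances that contains all robust members of $\mathsf{SP}(\mathbf 2)$ is NP-hard under logspace many-one reductions.*

*Proof.* We reduce from 3-colourability. As in [2], we introduce redundancy that a few prescribed values cannot spoil. Here it consists of three copies of an instance, of which only one is switched on. Each step is computable in logarithmic space.

**Step 1: encode colourings.** Let $I$ have the clauses $T_v$ for $v\in V$, and $\{(u,i),(v,i),(uv,i)\}$ for $uv\in E$ and $i\in\mathbb Z_3$. Its solutions correspond to the 3-colourings of $G$. If a solution exists, cyclically shifting the colours shows that each variable can take either value.

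**Step 2: add a switch.** The instance $I'$ has a variable $z$ and a variable $m_x$ for each variable $x$ of $I$. It also has variables $p_o,a_o,b_o$ for each *occurrence* $o=(x,K)$, where $K$ is a clause of $I$ and $x\in K$. Its clauses are
$$\{p_{(x,K)}:x\in K\},\qquad\{m_x,p_o,a_o\},\qquad\{a_o,b_o,z\}.$$
Call the last two clauses the *block* of $o$.

If $z=1$, then $a_o=b_o=0$ and $p_{(x,K)}=1-m_x$. So solutions with $z=1$ correspond to solutions of $I$. For $z=0$ we have the following extension property.

> $(*)$ Suppose an assignment to the variables of one or two blocks satisfies those blocks, has $z=0$, and does not give 1 to two variables of a clause. Then it extends to a solution of $I'$.

To see this, let the blocks belong to $(x,K)$ and $(x',K')$, and put $m_y=0$ for all $y\notin\{x,x'\}$. For each clause $L$ of $I$ that does not yet have a $p$-variable equal to 1, choose $y\in L\setminus\{x,x'\}$ and put $p_{(y,L)}=1$. Set the remaining $p$-variables to 0. Finally, for each $o=(y,L)$, put $b_o=m_y+p_o$ and $a_o=1-b_o$.

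We claim that $I'$ is robust if $I$ is satisfiable. A block consists of two clauses sharing one variable, so it is itself robust. Each of its solutions extends to $I'$, by $(*)$ if $z=0$ and by Step 1 if $z=1$. This handles prescribed variables that lie in a common block.

Otherwise, neither of the two prescribed variables is $z$. Choose blocks of $o=(x,K)$ and $o'=(x',K')$ containing them, and meet the two prescriptions with $z=0$ as follows.

- If $x=x'$, then $K\ne K'$ and neither variable is $m_x$. Solve both blocks with $m_x=0$.
- If $x\ne x'$, the blocks share only $z$. Solve each with its $p$-variable equal to 0, unless that variable is prescribed to be 1.

In both cases $(*)$ applies, which proves the claim.

**Step 3: take three copies.** Let $I''$ consist of three disjoint copies of $I'$, with switches $z_1,z_2,z_3$, together with the clause $\{z_1,z_2,z_3\}$. Any solution has some $z_j=1$, so it yields a 3-colouring of $G$.

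Conversely, suppose $G$ is 3-colourable, and take a permitted assignment. Extend it to a solution of each copy that it touches. If it touches two copies, use $(*)$ to take $z_j=0$ in each, unless $z_j=1$ is prescribed. At most one switch is now 1, and at least one copy is untouched. Solve the untouched copies so that exactly one switch is 1. Thus $I''$ is robust.

It remains to check that $I''\in\mathsf{SP}(\mathbf 2)$. Robustness distinguishes variables. It also gives sum at least 2 to any triple that has a repeated variable or has two variables in no common clause.

Call two variables adjacent if they share a clause. It now suffices to show that every triangle is a clause. The only triangles through $a_o$ or $b_o$ are the clauses of their block. After deleting all the $a_o$ and $b_o$, what remains consists of disjoint clauses and the variables $m_x$. The neighbours of each $m_x$ lie in different clauses and are nonadjacent, so there are no other triangles. ∎
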